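# A Calculus for Generating Explanations with Abducible Function Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract**

Echenim and Peltier showed how to generate the ground consequences of a clause set that are built on a set of abducible constants, and asked for an extension to function symbols and non-ground explanations. We define a variant of superposition that is complete for every clause set and every abducible signature. For combinations of arrays, records, lists, integer offsets and free symbols, we determine the signatures over which the consequences of a ground problem can always be finitely axiomatized, and prove that the calculus terminates on them. The clauses it returns have size $2^{O(n\log n)}$, which is optimal. We also prove that no complete procedure terminates on every input that has a finite answer. When both array operations are abducible, even the existence of a consistent explanation is undecidable.

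## 1 Introduction

When a verification attempt fails, the user is left with a satisfiable clause set $S$ and needs to know which hypotheses are missing. The negation of any clause entailed by $S$ is a candidate, since adding it makes $S$ unsatisfiable. Echenim and Peltier [8] compute such *explanations* over a set $\mathcal A$ of abducible constants. Their procedure is complete for variable-inactive clause sets, and terminates on ground problems in several theories of data structures.

Constants are often too poor a vocabulary. Consider the array axioms

$$\mathrm{select}(\mathrm{store}(x,z,v),z)\simeq v,\tag{1}$$

$$z\simeq w\vee \mathrm{select}(\mathrm{store}(x,z,v),w)\simeq \mathrm{select}(x,w),\tag{2}$$

and the formula $b\simeq\mathrm{store}(a,i,d)$, where $i$ and $d$ are local data that an explanation may not mention. Over $\mathcal A=\{a,b\}$ there is nothing to report. If select is also abducible, we obtain the consequence

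$$x\simeq y\vee \mathrm{select}(a,x)\simeq\mathrm{select}(b,x)\vee \mathrm{select}(a,y)\simeq\mathrm{select}(b,y),\tag{3}$$

and hence the explanation "$a$ and $b$ differ at two positions". This extension is listed as future work in [8, Section 7]. Its main difficulty is that there are now infinitely many consequences, and they need not have a finite *basis*, that is, a finite subset entailing all the others. We prove the following results.

- **Completeness.** For every clause set and every set $\mathcal A$ of constants and function symbols, our procedure generates a basis of all consequences over $\mathcal A$, ground or not (Theorem 16).
- **Termination.** It terminates on all ground problems in any combination of the four theories named in [8], provided $\mathcal A$ is *tame* (Theorem 23). For instance, a tame signature may contain all free symbols, all read operations and all list operations.
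- **Optimality.** Tameness is necessary as soon as $\mathcal A$ contains two free constants (Theorem 25). Our bound on the size of the returned clauses is tight (Theorem 26).
- **Undecidability.** One would like a complete procedure that halts whenever a finite basis exists. There is none, even for ground problems modulo (1) and (2) over a fixed signature (Corollary 28).

The closest earlier result is [9]. It removes variable-inactivity from the completeness theorem of [8] and admits predicate symbols, but its completeness and termination results still concern a finite set of ground terms. We borrow from it the idea of storing hypotheses in constraints. The calculus of [11] is complete for implicates containing arbitrary terms, but to our knowledge it has no termination result modulo these theories. The method of [10] uses an SMT solver to enumerate ground implicates.

A finite basis is a universally quantified uniform interpolant. Quantifier-free uniform interpolants are studied in [13] and computed by constrained superposition in [6]. They fail to exist in several array theories [12, 16]. Symbol elimination in theory extensions, based on quantifier elimination, is developed in [17, 18]. We know of no earlier version of Theorems 23 and 25–27.

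**Outline.** After the preliminaries, Sections 3 and 4 define the calculus and prove its completeness, and Section 5 extracts explanations from saturated sets. Section 6 establishes termination, and Section 7 shows that this result is optimal.

## 2 Preliminaries

As in [8], we work in unsorted first-order logic with equality, over a finite signature $\Sigma$ of function symbols. A clause is a multiset of literals $s\bowtie t$, where $\bowtie$ is $\simeq$ or $\not\simeq$. For a clause $C$, $\neg C$ is the set of complements of its literals. For a set of literals $\Gamma$, $\Gamma^c$ is the disjunction of their complements. We fix a set $\mathcal A\subseteq\Sigma$ of *abducible* symbols.

**Definition 1** An *$\mathcal A$-implicate* of $S$ is a clause entailed by $S$, possibly with variables, whose symbols are all in $\mathcal A$. A *basis* for $S$ is a set of $\mathcal A$-implicates of $S$ that entails all of them. ◊

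**Definition 2** The *facts* of an $\mathcal A$-structure $M$ are the true equations $f(\bar d)\simeq d$, where $f\in\mathcal A$ and $\bar d,d$ are elements of $M$. We call $M$ *extensible* (for $S$) if some model of $S$ contains the elements of $M$ and satisfies its facts. For a set of facts $E$, we call $M\setminus E$ extensible if this holds for the facts outside $E$. ◊

The next property is the classical method of diagrams. Throughout, "countable" includes "finite".

**Proposition 3** *A set $B$ of $\mathcal A$-implicates of $S$ is a basis iff every countable $\mathcal A$-structure satisfying $B$ is extensible.*

Proof. Clauses are preserved under substructures, so an extensible structure satisfies every $\mathcal A$-implicate. With the Löwenheim–Skolem theorem, this gives the "if" part. If $M$ is not extensible, then by compactness $S$ contradicts finitely many facts of $M$ and disequations between distinct elements. Replacing elements by variables and negating gives an $\mathcal A$-implicate that is false in $M$. So $M$ satisfies no basis. ■

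The superposition calculus has the following rules.

| Rule | Premises | Conclusion |
|---|---|---|
| Superposition | $C\vee l[u']\bowtie r$ and $C'\vee u\simeq t$ | $(C\vee C'\vee l[t]\bowtie r)\sigma$ |
| Reflection | $C\vee u\not\simeq u'$ | $C\sigma$ |
| Factoring | $C\vee u\simeq t\vee u'\simeq t'$ | $(C\vee t\not\simeq t'\vee u\simeq t')\sigma$ |

Here $\sigma=\mathrm{mgu}(u,u')$, $u\sigma\not\preceq t\sigma$, $l\sigma\not\preceq r\sigma$, and $u'$ is not a variable in Superposition. The literals $l\bowtie r$, $u\simeq t$ and $u\not\simeq u'$ must be maximal in their premises once $\sigma$ is applied. The term ordering $\prec$ is extended to literals and clauses as usual.

The first premise is the *main* one. In a *ground inference* by Superposition, we also require that $u\simeq t$ be strictly maximal and that the other premise be smaller than the main one. The conclusion of a ground inference is always smaller than its main premise.

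**Theorem 4 (Bachmair and Ganzinger [2])** *Let $\prec$ be a total, well-founded simplification ordering on ground terms, and let $N$ be a set of ground clauses with $\Box\notin N$. If the conclusion of every ground inference from $N$ follows from clauses of $N$ smaller than its main premise, then $N$ has a Herbrand model.*

## 3 A calculus for handling abducible function symbols

### 3.1 Overview

By Proposition 3, we must describe the non-extensible structures. For a given $M$, one could run superposition on $S$ together with the facts of $M$. Our calculus does this for all $M$ at once. Special variables stand for elements, and a constraint records what has been assumed about them. A refutation then yields a pattern that no model of $S$ contains. This use of diagrams comes from hierarchic superposition [3].

### 3.2 Abstraction

Besides ordinary variables $x,y,\ldots$ we use *abducible variables* $X,Y,\ldots$, as in [8]. A substitution is *admissible* if it maps abducible variables to abducible variables. We also fix a set $\Pi$ of $k$ non-abducible constants, called *parameters*. Completeness holds for every choice of $\Pi$, including $\emptyset$. The choice matters for termination.

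**Definition 5** A *constraint* is a finite set of literals of the forms $X\bowtie Y$, $X\simeq c$ with $c\in\Pi$, and $f(\bar X)\simeq Y$ with $f\in\mathcal A$. Literals of the last form are its *facts*.

A *constrained clause* $[C\mid\Gamma]$ consists of a clause $C$ without parameters and a constraint $\Gamma$. It has the meaning of $\Gamma^c\vee C$. Its *weight* is the number of facts in $\Gamma$, and it is a *conflict* if $C=\Box$. ◊

**Definition 6** The set $\mathrm{Init}(S)$ contains:

- each clause of $S$, with every parameter $c$ in it replaced by a variable $X_c$ under the constraint $X_c\simeq c$;
- for each $f\in\mathcal A$, the *bridge* $[f(\bar X)\simeq Y\mid f(\bar X)\simeq Y]$, with pairwise distinct variables. ◊

### 3.3 Definition of the calculus

Let $\prec$ be the lexicographic path ordering for a total precedence on $\Sigma$, with abducible variables treated as pairwise incomparable constants below all symbols. By induction on the definition of this ordering, $s\succ t$ is preserved when ordinary variables are replaced by terms and abducible variables by any constants below $\Sigma$. In particular, it is preserved by admissible substitutions.

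**Definition 7** The calculus consists of the three rules above, restricted to admissible mgus $\sigma$. The constraint of the conclusion is the union of those of the premises, instantiated by $\sigma$. There is one more rule:

$$\text{Assertion:}\qquad \frac{[C\mid\Gamma]}{[\Box\mid\Gamma\cup\neg C\rho]}$$

Here $C\neq\Box$, all terms of $C$ are variables, and $\rho$ renames ordinary variables to fresh abducible ones. ◊

**Redundancy elimination**

**Definition 8** A *frame* $\mathcal F$ consists of a countable $\mathcal A$-structure $M$, a value $c^{\mathcal F}$ inside or outside $M$ for each $c\in\Pi$, and a well-ordering of $D=M\cup\{c^{\mathcal F}\mid c\in\Pi\}$. Elements of $D$ are viewed as constants below $\Sigma$ in the precedence. We write $\mathrm{Dist}$ for the set of clauses $d\not\simeq d'$ with $d\ne d'$ in $D$.

A *solution* of $\Gamma$ is a map from abducible variables to $D$ that sends the facts of $\Gamma$ to facts of $M$ and makes its other literals true. The frame *solves* a conflict if its constraint has a solution.

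The *instances* of $[C\mid\Gamma]$ are the clauses $C\theta$, where $\theta$ extends a solution of $\Gamma$ and maps ordinary variables to ground terms over $(\Sigma\setminus\Pi)\cup D$. We write $R_{\mathcal F}$ for the set of instances of the members of a set $R$. ◊

**Definition 9** A constrained clause is *redundant* in $R$ if, in every frame that solves no conflict of $R$, each of its instances follows from clauses of $R_{\mathcal F}\cup\mathrm{Dist}$ that are not greater than that instance.

A set $R$ of consequences of $S$ is a *saturation* of $S$ if all members of $\mathrm{Init}(S)$ and all conclusions of inferences from $R$ are redundant in $R$. ◊

Members of $R$ are redundant in $R$. We use three simplification rules.

- **(S1)** Remove a duplicate literal from $C$, or identify $X$ and $Y$ when $\Gamma$ contains $X\simeq c$ and $Y\simeq c$ with $c\in\Pi$.
- **(S2)** Replace $[C\vee X\not\simeq Y\mid\Gamma]$ by $[C\mid\Gamma]\{X\mapsto Y\}$, and $[C\vee X\simeq Y\mid\Gamma]$ by $[C\mid\Gamma\cup\{X\not\simeq Y\}]$.
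- **(S3)** If $f,g\in\mathcal A$ and all of $\bar X,\bar Y$ occur in facts of $\Gamma$, replace $[f(\bar X)\simeq g(\bar Y)\mid\Gamma]$ by $[\Box\mid\Gamma\cup\{f(\bar X)\simeq Z,\ g(\bar Y)\simeq Z',\ Z\not\simeq Z'\}]$, with $Z,Z'$ fresh.

A clause $[C\mid\Gamma]$ is *discarded* with respect to $R$ in two cases.

- **(D1)** $C$ is a tautology, or becomes one when a proper subterm of one of its terms is rewritten by some $[l\simeq r\mid\emptyset]\in R$ with $l\succ r$ and an admissible matcher.
- **(D2)** It is *subsumed*: $C'\sigma\subseteq C$ and $\Gamma'\sigma\subseteq\Gamma$ for some $[C'\mid\Gamma']\in R$ and admissible $\sigma$.

A *derivation* starts with $R=\emptyset$. It processes the members of $\mathrm{Init}(S)$ and the conclusions of inferences from $R$ in any fair order, taking $\mathrm{Init}(S)$ first when it is finite. Each clause is fully simplified and then added to $R$ unless it is discarded.

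**Proposition 10** *The limit of a derivation is a saturation of $S$.*

Proof. All rules are sound. Redundancy is monotone in $R$. It is also transitive: if $K$ is redundant in $R\cup R'$ and all members of $R'$ are redundant in $R$, then so is $K$. It therefore suffices to examine single steps.

For (S1) and (S2), each instance of the input is a tautology, or contains a clause of Dist or an instance of the output.

For (S3), an instance is $f(\bar d)\simeq g(\bar e)$ with $\bar d,\bar e$ in $M$. If the new conflict is not solved, both sides have the same value in $M$. The instance then follows from two smaller instances of bridges. Bridges are never simplified, so each is kept or subsumed.

For (D1), an instance is valid or follows from a smaller instance of $l\simeq r$. For (D2), it contains an instance of the subsuming clause. ■

## 4 Completeness of the calculus

Let $R$ be a saturation of $S$, and let $\mathcal F$ be a frame over $M$ that solves no conflict of $R$. A ground clause is *flat* if all its terms are in $D$. Let $N$ consist of Dist and the non-flat clauses of $R_{\mathcal F}$. Clearly $\Box\notin N$.

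**Lemma 11** *Every instance of a clause redundant in $R$ follows from clauses of $N$ that are not greater than it.*

Proof. It suffices to show that every flat instance $C\theta$ of some $[C\mid\Gamma]\in R$ contains a literal $d\simeq d$ or a literal of Dist. Suppose not. Then $C\neq\Box$ because $\mathcal F$ solves no conflict of $R$, and all terms of $C$ are variables. So Assertion yields a conflict that $\mathcal F$ solves. This conflict has the instance $\Box$ and is redundant in $R$. Hence $\Box\in R_{\mathcal F}$, a contradiction. ■

**Lemma 12** *$N$ satisfies the hypothesis of Theorem 4.*

Proof. The greatest term of a non-flat clause is outside $D$. So in a ground Superposition from $N$ we have $u\notin D$, and no clause of Dist is a premise of any ground inference. The premises are thus instances of variable-disjoint copies of members of $R$, under a common substitution $\theta$.

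Suppose that a Superposition takes place at or below a variable $x$ of the main premise $C_0$. Then $x$ is ordinary, since $u\notin D$. Obtain $\theta'$ from $\theta$ by replacing this occurrence of $u$ in $x\theta$ by $t$. Constraints contain no ordinary variables, so $C_0\theta'\in R_{\mathcal F}$. This clause is smaller than $C_0\theta$, and together with the other premise it entails the conclusion. Lemma 11 finishes this case.

In every other case, $\theta$ unifies the corresponding terms of the constrained clauses. These terms contain no element of $D$, while $\theta$ maps abducible variables into $D$. So their mgu maps abducible variables to variables, and it can be chosen admissible and idempotent. The ordering conditions lift by stability of $\prec$. The ground conclusion is therefore an instance of a conclusion from $R$. It is smaller than the main premise, and Lemma 11 applies. ■

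**Theorem 13** *Let $R$ be a saturation of $S$. If some frame over $M$ solves no conflict of $R$, then $M$ is extensible.*

Proof. By Lemma 12, $N$ has a Herbrand model, in which the elements of $D$ are distinct. By Lemma 11, it satisfies all instances of $\mathrm{Init}(S)$. The instances of the bridges are the facts of $M$. The other instances show that $S$ holds when each parameter $c$ is interpreted as $c^{\mathcal F}$. ■

## 5 A generation of explanations

If $\Pi=\emptyset$, the clauses $\Gamma^c$ given by the conflicts already form a basis. In general the parameters must be eliminated, which may require combining several conflicts. The next lemma bounds their number, by a bounded search tree argument familiar from hitting set problems.

**Lemma 14** *Let $\mathcal P$ be a set of clauses with literals $c\bowtie c'$ and $c\bowtie d$, where $c,c'\in\Pi$ and $d\in M$. Suppose that no choice of parameter values, inside or outside $M$, satisfies $\mathcal P$. Then the same holds for some $\mathcal P'\subseteq\mathcal P$ with $|\mathcal P'|\le(w+1)^k$, where $w$ is the maximal length of a clause in $\mathcal P'$.*

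Proof. A satisfiable set $E$ of such equations partitions $\Pi\cup M$ into classes, each with at most one element of $M$. Call a class *free* if it has none. Giving distinct new values to the free classes yields a solution of $E$ that satisfies only the equations implied by $E$. Choose a clause $C_E\in\mathcal P$ that is false in this solution.

Build a tree with root $\emptyset$, in which the children of $E$ are the satisfiable sets $E\cup\{e\}$ with $e$ a positive literal of $C_E$. A child has fewer free classes than its parent, so the depth is at most $k$. Let $\mathcal P'$ consist of the clauses $C_E$ at the nodes. It has at most $\sum_{i\le k}w^i\le(w+1)^k$ members.

Every solution of $E$ falsifies the negative literals of $C_E$. If it satisfies $C_E$, it is therefore a solution of a child of $E$. A solution of $\mathcal P'$ would thus give an infinite branch. ■

**Definition 15** A *split* of a conflict is obtained by substituting parameters for some of the variables that occur in no fact. We write it $(H,P)$, where $P$ is the set of its literals that contain a parameter and $H$ is the rest.

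Take variable-disjoint splits $(H_1,P_1),\ldots,(H_q,P_q)$ of conflicts in $R$, with $q\le(1+\max_i|P_i|)^k$. Identify some of their variables, and let $Y_1,\ldots,Y_l$ be those that remain. Suppose that $P_1^c\wedge\dots\wedge P_q^c$ is unsatisfiable when the $Y_i$ denote distinct elements. Then form the clause

$$H_1^c\vee\dots\vee H_q^c\vee\bigvee_{i<j}Y_i\simeq Y_j .$$

The set of all these clauses is $\mathrm{Elim}(R)$. ◊

For finite $R$, this set is finite up to renaming and computable. The procedure $\mathrm{Explain}(S,\mathcal A)$ runs a derivation and prints the clauses of $\mathrm{Elim}(R)$ as $R$ grows.

**Theorem 16** *For every clause set $S$ and every $\mathcal A\subseteq\Sigma$, the clauses printed by $\mathrm{Explain}(S,\mathcal A)$ form a basis for $S$.*

Proof. Each $H_i^c\vee P_i^c$ is a consequence of $S$. If a model of $S$ falsified a printed clause, it would satisfy all the $P_i^c$ with distinct values for the $Y_j$, which is impossible. So the printed clauses are $\mathcal A$-implicates.

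Let $R$ be the limit of the derivation, and let $M$ be a countable model of $\mathrm{Elim}(R)$. Let $\mathcal P$ consist of the clauses $P^c\beta$, where $(H,P)$ is a split of a conflict in $R$, and $\beta$ maps its variables into $M$ and satisfies $H$.

Suppose that $\mathcal P$ has no solution. Apply Lemma 14, and in the splits that give rise to $\mathcal P'$, identify the variables that have equal values. This yields a clause of $\mathrm{Elim}(R)$ that is false in $M$, a contradiction.

So $\mathcal P$ has a solution, which defines a frame over $M$. Suppose that this frame solves a conflict. The variables with values outside $M$ occur in no fact and denote parameter values. Replacing them by the corresponding parameters gives a split, and hence a clause of $\mathcal P$ that is false in the frame. This is impossible, so $M$ is extensible by Theorem 13. Proposition 3 concludes. ■

This gives the conclusion of [8, Theorem 37] for arbitrary signatures and non-ground clauses. Indeed, by Lee's theorem [14], resolution from the basis and the equality axioms for $\mathcal A$ derives a clause subsuming any given non-tautological $\mathcal A$-implicate.

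**Example 17** In the example of the Introduction, take $\Pi=\{i,d\}$. Axiom (2) and the bridges yield a conflict with constraint

$$\{a\simeq X,\ b\simeq Y,\ \mathrm{select}(X,W)\simeq Z,\ \mathrm{select}(Y,W)\simeq Z',\ Z\not\simeq Z',\ I\not\simeq W,\ I\simeq i,\ V\simeq d\}.$$

For the split $I\mapsto i$, $V\mapsto d$, the clause $P^c$ is equivalent to $i\simeq W$. Two copies with distinct values of $W$ are contradictory. The clauses obtained from two such copies are together equivalent to (3).

## 6 A termination result

### 6.1 The theories and their models

From now on, $T$ is a finite union of signature-disjoint copies of the following theories.

- **Arrays:** axioms (1) and (2).
- **Records:** $\mathrm{rsel}_i(\mathrm{rst}_i(x,v))\simeq v$ and $\mathrm{rsel}_j(\mathrm{rst}_i(x,v))\simeq\mathrm{rsel}_j(x)$, for all fields $i$ and $j\ne i$.
- **Possibly empty lists:** $\mathrm{car}(\mathrm{nil})\simeq\mathrm{nil}$, $\mathrm{cdr}(\mathrm{nil})\simeq\mathrm{nil}$, and
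  - (L1) $\mathrm{car}(\mathrm{cons}(x,y))\simeq x$,
  - (L2) $\mathrm{cdr}(\mathrm{cons}(x,y))\simeq y$,
  - (L3) $\mathrm{cons}(x,y)\not\simeq\mathrm{nil}$,
  - (L4) $z\simeq\mathrm{nil}\vee\mathrm{cons}(\mathrm{car}(z),\mathrm{cdr}(z))\simeq z$.
- **Offsets of rank $m\le\infty$:** $\mathrm s(\mathrm p(x))\simeq x$, $\mathrm p(\mathrm s(x))\simeq x$, and $\mathrm s^i(x)\not\simeq x$ for all integers $1\le i\le m$. Rank $\infty$ gives the integer offsets.

All other symbols are *free*. We consider sets $T\cup G$, where $G$ is a finite set of ground clauses.

**Definition 18** The signature $\mathcal A$ is *tame* if the following hold in every component of $T$:

1. $\mathrm{store}\notin\mathcal A$;
2. if $\mathrm{rst}_i\in\mathcal A$, then $\mathrm{rsel}_j\in\mathcal A$ for all $j\ne i$;
3. for offsets of rank $\infty$, neither $\mathrm s$ nor $\mathrm p$ is in $\mathcal A$. ◊

Every set of constants is tame. We need two model constructions. The first is a form of the weak equivalence criterion of [7], and the second is the Nelson–Oppen construction [15].

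We treat arrays and records together. An *index* is an element in the first case and a field in the second. Facts are *writes* $\mathrm{wr}(x,\iota,v)\simeq y$ and *reads* $\mathrm{rd}(x,\iota)\simeq v$. Such a write *connects* $x$ and $y$ and puts the *$\iota$-value* $v$ on $y$. Such a read puts this value on $x$. The *$\iota$-graph* is the undirected graph formed by the writes whose index is not $\iota$.

A set of facts is *coherent* if writes with equal arguments have equal results and, for each $\iota$, no connected component of the $\iota$-graph carries two different $\iota$-values. Any set of facts true in a model of the theory is coherent.

**Lemma 19** *A coherent set of facts on a countable set $D$, with a chosen default $o\in D$, holds in a countable model of the theory whose domain contains $D$.*

Proof. Close $D$ under adding a new element $\langle x,\iota,v\rangle$ as the result of each unspecified write. For $x\in D$, let $\mathrm{rd}(x,\kappa)$ be the $\kappa$-value of the component of $x$ in the given $\kappa$-graph, or $o$ if there is none. Let $\mathrm{rd}(\langle x,\iota,v\rangle,\kappa)$ be $v$ if $\kappa=\iota$, and $\mathrm{rd}(x,\kappa)$ otherwise. The given reads hold, and the axioms hold for the given writes, by coherence. They hold for the new writes by definition. ■

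We call this model the *completion*. Its new writes form trees attached to the elements of $D$, so they create no new connection between these elements.

**Lemma 20** *For each component $T_i$ of $T$, let $N_i$ be a countable model of $T_i$ containing a set $D$. Then $T$ has a model into which every $N_i$ embeds by a map that fixes $D$. Free symbols may be interpreted arbitrarily in it.*

Proof. Each $N_i$ extends to a countable model of $T_i$ with infinitely many new elements. For arrays and records, add isolated elements and apply Lemma 19. For offsets, add a copy of $\mathbb Z$. For lists, use compactness, since all models are infinite. Now identify the domains by bijections that fix $D$. ■

### 6.2 Bounding the derivations

We *flatten* $T\cup G$ as follows. Introduce a parameter $c_t$ for each subterm $t$ of $G$ and for each nil. For $t=f(t_1,\ldots,t_r)$, including the case $r=0$, add the *definition* $f(c_{t_1},\ldots,c_{t_r})\simeq c_t$. Replace each literal $s\bowtie t$ of $G$ by $c_s\bowtie c_t$, and replace nil by $c_{\mathrm{nil}}$ in $T$. Finally, replace rank $\infty$ by rank $k=|\Pi|$.

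**Lemma 21** *If $\mathcal A$ is tame, flattening preserves the $\mathcal A$-implicates.*

Proof. Only the change of rank needs an argument. Let $N$ be a countable model of the flattened set. In a component whose rank was changed, the definitions prescribe $\mathrm s$ as a partial injection on at most $k$ elements, so they prescribe no cycle. This injection extends to a permutation without finite cycles of a countable superset of $N$. Apply Lemma 20, keeping all other operations of $N$. Since $\mathrm s,\mathrm p\notin\mathcal A$, we obtain a model with the original ranks that falsifies every clause over $\mathcal A$ false in $N$. ■

**Lemma 22** *Let $\mathcal A$ be tame, and consider a derivation from the flattened set. Every kept clause is a conflict, an axiom, or of one of the forms listed in the proof. Its weight is at most a constant $g$ depending only on $T$, and Assertion never applies.*

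Proof. The case analysis follows the pattern of [1], with the additional task of bounding weights. An *$f$-entry* is a constrained clause $[f(\bar X)\simeq Y\mid\Gamma]$. Here and below, abducible variables need not be distinct. Definitions give entries of weight 0, and bridges are entries of weight 1. The clauses coming from $G$ become conflicts of weight 0 by (S2).

We argue by induction on the derivation, using the following observations about the listed forms.

- In a non-unit clause, all literals but one are equations between variables. Each of these variables is abducible or occurs in every maximal side of the remaining literal. So these equations are never maximal, and Factoring does not apply.
- The two sides of a negative literal have no admissible unifier, and every non-empty clause contains a function symbol. So Reflection and Assertion do not apply.
- Superposition unifies two non-variable terms, so it never mixes different components of $T$.
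- Two $f$-entries yield $Y\simeq Y'$, which becomes a conflict.

The last observation settles the free symbols and nil. It remains to list the other superpositions. Recall that an abducible variable unifies only with variables.

*Arrays.* The forms are store-entries of weight 0, select-entries of weight at most 1, and *links*

$$w\simeq I_1\vee\dots\vee I_q\simeq w\vee\mathrm{select}(X,w)\simeq\mathrm{select}(Y,w)$$

of weight 0. There is no bridge for store, by tameness. The side $\mathrm{select}(x,w)$ of (2) is not maximal, and the axioms yield only tautologies among themselves. A store-entry yields a select-entry with (1) and a link with (2). Two links yield a link. A link and a select-entry yield a select-entry after (S2).

*Records.* The forms are the initial $\mathrm{rst}_i$-entries, $\mathrm{rsel}_j$-entries of weight at most 1, and links $\mathrm{rsel}_j(X)\simeq\mathrm{rsel}_j(Y)$ of weight 0. The inferences are as for arrays, with one addition. A bridge for $\mathrm{rst}_i$ yields $[\mathrm{rsel}_j(Y)\simeq\mathrm{rsel}_j(X)\mid\mathrm{rst}_i(X,V)\simeq Y]$ for $j\ne i$. By tameness $\mathrm{rsel}_j\in\mathcal A$, so (S3) turns this into a conflict of weight 3.

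*Lists.* The forms are:

- (a) the initial cons-entries;
- (b) car-entries and cdr-entries of weight at most 1;
- (c) clauses $[\mathrm{cons}(X,\mathrm{cdr}(Z))\simeq Z\mid\Gamma]$ of weight at most 1 such that $[\mathrm{car}(Z)\simeq X\mid\Gamma]$ is subsumed in $R$, and symmetrically $[\mathrm{cons}(\mathrm{car}(Z),Y)\simeq Z\mid\Gamma]$;
- (d) entries $[\mathrm{cons}(X,Y)\simeq Z\mid\Gamma]$ of weight at most 2 such that $[\mathrm{car}(Z)\simeq X\mid\Gamma]$ and $[\mathrm{cdr}(Z)\simeq Y\mid\Gamma]$ are both subsumed in $R$.

Superposing (L1) into (L4) gives a clause containing $\mathrm{cons}(x,\mathrm{cdr}(\mathrm{cons}(x,y)))\simeq\mathrm{cons}(x,y)$, which (D1) discards using (L2). The case of (L2) into (L4) is symmetric. All other inferences among (L1)–(L4) give tautologies after (S1).

Form (b) yields (c) with (L4), and (d) with (c). The required subsumptions come from the ancestors of form (b), and they persist when variables are identified or the constraint grows. With (L1) or (L2), form (a) yields (b), while (c) and (d) yield tautologies or subsumed clauses. With (L3), forms (a), (c) and (d) yield conflicts. Two clauses of form (c) can only yield a conflict. No other pair has an admissible overlap, and all weights are at most 4.

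*Offsets of finite rank $m$.* The forms are:

- $\mathrm s$-entries and $\mathrm p$-entries of weight at most 1;
- $\mathrm s^i(x)\not\simeq\mathrm p^j(x)$ of weight 0, with $1\le i+j\le m$;
- $\mathrm s^i(X)\not\simeq\mathrm p^j(Y)$ of weight at most $m-i-j$, with $i+j\ge1$.

The two equational axioms yield tautologies with each other. With an entry, they yield the inverse entry. With a clause of the second form, they move one symbol to the other side and preserve $i+j$. An entry superposed into a disequation lowers $i+j$ by one and raises the weight by at most one. When $i+j$ reaches 0, (S2) gives a conflict. If the original rank was $\infty$, there is no bridge and all weights are 0.

We may thus take for $g$ the maximum of 4 and the finite ranks in $T$. ■

Let $n$ be the size of $G$ plus the sum of the arities of the abducible symbols.

**Theorem 23** *If $\mathcal A$ is tame, then Explain terminates on the flattening of $T\cup G$ and returns a finite basis for $T\cup G$. For fixed $T$, each returned clause has size $2^{O(n\log n)}$.*

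Proof. Since Assertion never applies, each abducible variable of a kept clause occurs in a fact or in a literal $X\simeq c$. By (S1), there are at most $k=O(n)$ variables of the second kind. By Lemma 22, there are $O(n)$ of the first kind. The listed forms, without duplicate literals, thus allow only finitely many clauses up to renaming. Variants are subsumed, so the derivation is finite.

The output is a basis by Theorem 16 and Lemma 21. Each conflict has size $O(n^2)$, so Definition 15 combines at most $n^{O(n)}$ splits. The size of the resulting clause is polynomial in this number. ■

## 7 Optimality of the termination result

The results of this section apply to every method for generating explanations. They rest on one lemma.

**Lemma 24** *Let $M$ be a countable non-extensible $\mathcal A$-structure. Let $E_1,\ldots,E_r$ be pairwise disjoint sets of facts such that each $M\setminus E_i$ is extensible. Then every basis contains a clause with at least $r$ occurrences of function symbols.*

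Proof. By Proposition 3, some clause $C$ of the basis is false in $M$ under some assignment. Evaluating $C$ uses one fact for each occurrence of a function symbol. If no fact of $E_i$ were used, $C$ would be false in the model of $S$ that extends $M\setminus E_i$. ■

**Theorem 25** *Suppose that $\mathcal A$ contains two free constants. Then $T\cup G$ has a finite basis for every $G$ if and only if $\mathcal A$ is tame.*

Proof. Theorem 23 gives one direction. Suppose that $\mathcal A$ is not tame, and let $a,b$ be the two constants. We give a set $G$ to which Lemma 24 applies for every $r$. In each case, we interpret the offending component on a countably infinite set and interpret the other components on that set as models of their axioms. The structure $M$ is the $\mathcal A$-reduct.

*Conditions 1 and 2.* If $\mathrm{store}\in\mathcal A$, let $G=\{\mathrm{select}(a,c)\not\simeq\mathrm{select}(b,c)\}$ for a new constant $c$. If $\mathrm{rst}_\iota\in\mathcal A$ and $\mathrm{rsel}_\kappa\notin\mathcal A$ with $\kappa\ne\iota$, let $G=\{\mathrm{rsel}_\kappa(a)\not\simeq\mathrm{rsel}_\kappa(b)\}$.

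On $D=\{x_0,\ldots,x_{r+1}\}$, take the completion of the writes

$$\mathrm{wr}(x_i,\iota,x_0)\simeq x_{i+1}\qquad(0\le i\le r),$$

where $\iota=x_0$ for arrays. Put $a=x_1$ and $b=x_{r+1}$. These writes force $a$ and $b$ to agree at every index in any model of $T$, so $M$ is not extensible.

For $1\le i\le r$, let $E_i$ contain only the write from $x_i$ to $x_{i+1}$. Removing it disconnects $a$ from $b$. For arrays, add a new element $\kappa$ to interpret $c$. Add the reads $\mathrm{rd}(a,\kappa)\simeq a$ and $\mathrm{rd}(b,\kappa)\simeq b$ to the facts of $M\setminus E_i$.

The only other $\kappa$-values lie on elements $\langle x,\kappa,v\rangle$, which the $\kappa$-graph separates from $D$. So the facts of this component are coherent. By Lemmas 19 and 20, $M\setminus E_i$ is extensible.

*Condition 3.* Let $G=\emptyset$, and interpret $\mathrm s$ and $\mathrm p$ as successor and predecessor on $\mathbb Z\uplus\mathbb Z/r\mathbb Z$. The cycle makes $M$ non-extensible. Let $E_i$ consist of the abducible facts among $\mathrm s(i)\simeq i+1$ and $\mathrm p(i+1)\simeq i$ on the cycle. Without $E_i$, the cycle is a path, which extends to a copy of $\mathbb Z$. Lemma 20 concludes. ■

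**Theorem 26** *Let $T$ be the theory of arrays and $\mathcal A=\{a,b,h,\mathrm{select}\}$, with $h$ binary. There are sets $G_\ell$ of size $O(\ell)$ such that every basis for $T\cup G_\ell$ contains a clause of size at least $\ell!$.*

Proof. Let $G_\ell$ consist of

$$b\simeq\mathrm{store}(\cdots\mathrm{store}(a,i_1,b)\cdots,i_\ell,b)\qquad\text{and}\qquad h(i_1,h(i_2,\ldots h(i_\ell,a)\ldots))\simeq a .$$

Let $M$ be the term algebra over $h$ and the constants $a,b,1,\ldots,\ell$. Put $\mathrm{select}(b,j)=b$ for $1\le j\le \ell$, and give all other reads the value $a$. For a permutation $\pi$, let $t_\pi=h(\pi(1),\ldots h(\pi(\ell),a)\ldots)$.

In $M$, the arrays $a$ and $b$ differ at $1,\ldots,\ell$. In any extension, the first equation therefore forces $i_1,\ldots,i_\ell$ to be a permutation $\pi$ of these elements. The second equation then fails, because $t_\pi\ne a$. So $M$ is not extensible.

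Let $E_\pi$ contain only the $h$-fact whose result is $t_\pi$. Change this result to $a$, and put $i_j=\pi(j)$. Add writes $\mathrm{store}(y_{j-1},\pi(j),b)\simeq y_j$, where $y_0=a$, $y_\ell=b$ and the other $y_j$ are new. In the $\pi(j)$-graph this path has two components, with values $a$ and $b$ respectively. At every other index it carries no value but $a$. So the facts are coherent, and $M\setminus E_\pi$ is extensible. Lemma 24 applies with $r=\ell!$. ■

For a signature that is not tame, one might still hope to halt on those inputs that have a finite basis. We now rule this out. Two arrays connected by writes differ at finitely many indices, a property also used in [5]. It allows a ground formula to speak about finite models.

We use a theorem of Gurevich (see [4, Section 4.1]). Consider the sentences $\forall x\,\varphi(x)$, where $\varphi$ is quantifier-free and built from equality and two unary function symbols $f_1,f_2$. It is undecidable whether such a sentence has a finite model. Since those with a finite model can be enumerated, those without one cannot.

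**Theorem 27** *Let $T$ be the theory of arrays and $\mathcal A=\{\mathrm{select},\mathrm{store},a,b,e,g_1,g_2\}$, where the last five symbols are constants. From $\varphi$ one can compute a set $G_\varphi$ of ground clauses, over $\mathcal A$ and one more constant $c$, with the following properties.*

1. *If $\forall x\,\varphi$ has no finite model, then $T$ is a basis for $T\cup G_\varphi$.*
2. *Otherwise, $T\cup G_\varphi$ has no finite basis, and it has a ground $\mathcal A$-implicate that $T$ does not entail.*

Proof. Read $f_j(t)$ as $\mathrm{select}(g_j,t)$, and write $\delta(t)$ for $\mathrm{select}(a,t)\not\simeq\mathrm{select}(b,t)$. Let $G_\varphi$ be the conjunctive normal form of

$$\delta(e)\ \Rightarrow\ \delta(c)\wedge\neg\big(\delta(f_1(c))\wedge\delta(f_2(c))\wedge\varphi(c)\big).$$

*Claim.* Let $M\models T$ be a countable $\mathcal A$-structure and $E$ a set of writes. If no path of writes outside $E$ connects $a$ and $b$, then $M\setminus E$ is extensible.

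To prove this, add three new elements $c,u,u'$. For $x\in M$, put $\mathrm{select}(x,c)=u$ if $x$ is in the connected component of $a$, and $\mathrm{select}(x,c)=u'$ otherwise. Put also $\mathrm{select}(x,u)=\mathrm{select}(x,u')=u$. The facts remain coherent. In the completion, $\delta(c)$ holds and $f_1(c)\in\{u,u'\}$, so $\delta(f_1(c))$ fails. Hence $G_\varphi$ holds, which proves the claim.

*Part 1.* By Proposition 3, we must show that every countable $\mathcal A$-structure $M\models T$ is extensible. This is clear if $\delta(e)$ fails, and it follows from the claim if $a$ and $b$ are not connected.

Otherwise, $\Delta=\{d\in M\mid\delta(d)\}$ contains $e$. It is finite, because by (2) each of its elements is the index of a write on a fixed path between $a$ and $b$. If every $d\in\Delta$ satisfied $\delta(f_1(d))\wedge\delta(f_2(d))\wedge\varphi(d)$, then $(\Delta,f_1,f_2)$ would be a finite model of $\forall x\,\varphi$. So some $d\in\Delta$ does not, and $G_\varphi$ holds with $c=d$.

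*Part 2.* Let $\Delta=\{d_1,\ldots,d_l\}$ be a finite model and let $r\ge1$. Put $D=\Delta\uplus\{o,g_1,g_2,x_0,\ldots,x_{r+l}\}$, with $a=x_0$, $b=x_{r+l}$ and $e=d_1$. Take the writes

$$\mathrm{store}(x_{i-1},o,o)\simeq x_i\quad(1\le i\le r),\qquad \mathrm{store}(x_{r+i-1},d_i,d_i)\simeq x_{r+i}\quad(1\le i\le l).$$

On $\Delta$, let $\mathrm{select}(g_j,\cdot)$ be the function $f_j$ of the finite model. On $D\setminus\Delta$, let $\mathrm{select}(g_1,\cdot)$ be a cyclic permutation and $\mathrm{select}(g_2,\cdot)$ a surjection onto $\Delta$. These facts are coherent, since $g_1,g_2$ are isolated and the path carries at most one value for each index. Let $M$ be their completion with default $o$.

In $M$, the arrays $a$ and $b$ have the values $o$ and $d_i$ at index $d_i$, and both have the value $o$ at index $o$. In any model of $T$ extending $M$, they agree at all other indices by (2). So $\delta$ holds exactly on $\Delta$ in such a model, and $G_\varphi$ is false there for every value of $c$. Thus $M$ is not extensible.

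Removing any one of the first $r$ writes disconnects $a$ from $b$. By the claim and Lemma 24, every basis contains a clause of size at least $r$. As $r$ is arbitrary, no basis is finite.

Finally, $M$ falsifies an $\mathcal A$-implicate by Proposition 3. By our choice of reads, every element of $M$ is the value of a ground term over $\mathcal A$. So $M$ falsifies a ground instance of this implicate, although $M\models T$. ■

**Corollary 28** *Let $T$ and $\mathcal A$ be as in Theorem 27.*

1. *No procedure prints a basis for every $T\cup G$ and halts whenever a finite basis exists.*
2. *It is undecidable whether $G$ has a consistent ground explanation, that is, a finite set $H$ of ground literals over $\mathcal A$ such that $T\cup H$ is satisfiable and $T\cup G\cup H$ is not.*

Proof. Such a procedure would halt on $G_\varphi$ exactly when $\forall x\,\varphi$ has no finite model, so these sentences could be enumerated. For the second part, $G_\varphi$ has a consistent ground explanation exactly when $\forall x\,\varphi$ has a finite model. ■

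## 8 Discussion

Completeness extends to arbitrary abducible signatures with no hypothesis on the clause set. For the theories named in [8], termination extends to the tame signatures, and Theorem 25 shows that no method can guarantee it for the others once two free constants are abducible. The general transfer theorems of [8, 9], which derive termination from that of ordinary superposition, cannot be extended to arbitrary function symbols. Superposition terminates on ground array problems [1], yet these problems may have no finite basis.

Several questions remain. We have treated the unsorted axioms without extensionality. Adding sorts or extensionality changes the models used in Section 7, and may change the classification. Abducible symbols interpreted in arithmetic are not covered. Finally, Definition 15 combines conflicts exhaustively, and an implementation would need to do this on demand.
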